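\documentclass[preprint,11pt]{elsarticle}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[labelfont=bf]{caption}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\res}[2]{\mathrm{res}_{#1}^{#2}}
\newcommand{\tr}[2]{\mathrm{tr}_{#1}^{#2}}
\newcommand{\N}[2]{\mathrm{N}_{#1}^{#2}}
\newcommand{\burn}{\underline{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sr}[1]{\mathscr{#1}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

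\begin{frontmatter}
\title{A Short Calculation of the Spectrum of the Burnside Tambara Functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Calle and Ginnett on the prime ideals of the Burnside Tambara functor. The proof works for every finite group, so it also recovers the generalization due to Calle, Chan, Mehrle, Quigley, Spitz, and Van Niel. Its main tool is the fact that an ideal of a Noetherian ring contains a product of primes which contain it.
\end{abstract}

\begin{keyword}
Tambara functor \sep Burnside ring \sep prime spectrum
\MSC[2020] 19A22 \sep 55P91 \sep 13A15
\end{keyword}
\end{frontmatter}

\section{Introduction}

This paper gives a short calculation of the spectrum of the Burnside Tambara functor, simplifying the arguments of Calle and Ginnett \cite{CG} and of Calle, Chan, Mehrle, Quigley, Spitz, and Van Niel \cite{CCMQSV}. A Tambara functor on a finite group $G$ is a system of commutative rings, one for each subgroup, linked by restrictions, transfers, norms, and conjugations. In \cite{Nak12}, Nakaoka defines prime ideals for such systems and thereby attaches a spectrum to each of them. The basic example is the Burnside Tambara functor $\burn_G$, whose rings are the Burnside rings $A(H)$ for $H\leq G$.

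Dress \cite{Dress} finds the primes of a single Burnside ring, and Nakaoka \cite{Nak14} finds those of $\burn_G$ when $G$ is a cyclic $p$-group. Calle and Ginnett \cite[Theorem 1.1]{CG} construct primes $\fr{p}_{C,p}$ for every finite $G$, determine their containments when $G$ is Abelian, and show that there are no other primes when $G$ is cyclic. This last step uses explicit generators, an induction starting from Nakaoka's calculation, and a M\"obius function computation. The Abelian and cyclic hypotheses are removed in \cite{CCMQSV}, which gives the simplest earlier proof that we know. That proof verifies the Tambara axioms for a ghost functor, classifies the primes of the ghost, and descends to $\burn_G$ by a lying-over theorem for Tambara functors from \cite{CMQSV}.

Here we obtain the same results directly from the definitions. Write $I\preccurlyeq_G C$ if some $G$-conjugate of $I$ lies in $C$. For $q$ a prime or zero, let $O^q(K)$ be the subgroup generated by the elements of $K$ whose order is not a multiple of $q$; in particular, $O^0(K)=K$. We prove the following:

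\begin{theorem}[Theorems \ref{thm:prime}, \ref{thm:containment} and \ref{thm:spectrum}]\label{thm:main}
Let $G$ be a finite group, and let $\fr{p}_{C,p}$ be as in Definition \ref{def:ideals}.
\begin{enumerate}
\item[(a)] For $C\leq G$ and $p$ prime or zero, $\fr{p}_{C,p}$ is a prime ideal of $\burn_G$.
\item[(b)] For $H,K\leq G$ and $p,q$ prime or zero, $\fr{p}_{H,p}\subseteq\fr{p}_{K,q}$ if and only if $(p)\subseteq(q)$ and $O^q(K)\preccurlyeq_G H$.
\item[(c)] $\Spec(\burn_G)=\{\fr{p}_{C,p}\mid C\leq G,\ p\text{ prime or zero}\}$.
\end{enumerate}
\end{theorem}

This contains all of \cite[Theorem 1.1]{CG}; the containment rules stated there appear below as Corollary \ref{cor:abelian}. Figure \ref{fig:S3} shows the smallest non-Abelian case.

\begin{figure}[ht]
\centering
\begin{tikzcd}
 & & \fr{p}_{S_3,0}\ar[dl]\ar[dr]\ar[rr] & & \fr{p}_{S_3,3}\ar[d]\\
\fr{p}_{C_3,2}\ar[d] & \fr{p}_{C_3,0}\ar[l]\ar[dr] & & \fr{p}_{C_2,0}\ar[dl]\ar[r] & \fr{p}_{C_2,3}\ar[d]\\
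\fr{p}_{e,2} & & \fr{p}_{e,0}\ar[ll]\ar[rr] & & \fr{p}_{e,3}
\end{tikzcd}
\caption{\textbf{The primes of $\burn_{S_3}$ with $p=0,2,3$.} Arrows are strict inclusions. Each prime is drawn once, using $\fr{p}_{C,p}=\fr{p}_{O^p(C),p}$. Every $p\geq 5$ contributes another copy of the central diamond.}
\label{fig:S3}
\end{figure}

The main simplification is in part (c). We show that for each prime $\fr{q}$ of a ring $A(H)$, there is a largest Tambara ideal whose value at $G/H$ lies in $\fr{q}$, and that it is one of the $\fr{p}_{C,p}$. Now let $\sr{P}$ be a Tambara prime. Since $A(H)$ is Noetherian, $\sr{P}(G/H)$ contains a product of primes $\fr{q}\supseteq\sr{P}(G/H)$. As $H$ varies, these give finitely many ideals $\fr{p}_{C,p}\supseteq\sr{P}$ whose product lies in $\sr{P}$, and so one of them equals $\sr{P}$. We need no generators, ghost functor, or lying-over theorem, and we assume no earlier calculation of a spectrum.

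\subsection*{Outline.}
Section \ref{sec:background} recalls the definitions and proves two standard lemmas. Parts (a) and (b) of Theorem \ref{thm:main} are proved in Section \ref{sec:family}. Part (c), which does not depend on (b), is proved in Section \ref{sec:spectrum}. Section \ref{sec:further} comments on other Tambara functors.

\subsection*{Acknowledgements.}
The statement of Theorem \ref{thm:main} belongs to \cite{CG,CCMQSV}, and several steps of our proof are also borrowed. Lemma \ref{lem:products} is part of Nakaoka's theory of products \cite[\S 3]{Nak12}. The norm computation in Proposition \ref{prop:test} comes from the proof of \cite[Theorem 3.8]{CG}, which Calle and Ginnett credit to their referee. The normalizer argument in Theorem \ref{thm:containment} and the choice of a minimal subgroup in Lemma \ref{lem:level} go back to Dress \cite{Dress}. The closest general result relating primes of the individual rings to Tambara primes is the theorem of Chan and Spitz \cite{CS} that radicals are computed levelwise, which we do not use. Our contribution is the deduction of the classification in Section \ref{sec:spectrum}.

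\section{Background: Products of Ideals and Marks}\label{sec:background}

Throughout, $G$ is a finite group, all $G$-sets are finite, and $H^g=g^{-1}Hg$.

\subsection{Tambara ideals and their products.}
A Tambara functor $T$ on $G$ assigns a commutative ring $T(X)$ to each $G$-set $X$, taking disjoint unions to products. A $G$-map $f\colon Y\to X$ functorially induces a ring map $f^*\colon T(X)\to T(Y)$, an additive map $f_+\colon T(Y)\to T(X)$, and a multiplicative map $f_\bullet\colon T(Y)\to T(X)$, called restriction, transfer, and norm. The full definition is in \cite{Tambara}. We use three of its standard identities.
\begin{enumerate}
\item[(T1)] \emph{Frobenius reciprocity:} $b\cdot f_+(a)=f_+(f^*(b)\cdot a)$.
\item[(T2)] \emph{Base change:} if $f$ and $g$ have the same target, then $g^*f_+=f'_+(g')^*$, where $f'$ and $g'$ are the pullbacks of $f$ and $g$ along each other.
\item[(T3)] \emph{Distributivity:} if $g\circ f$ is defined, then $g_\bullet f_+=h_+\rho_\bullet\lambda^*$, where $h,\rho,\lambda$ come from the exponential diagram of $f$ and $g$. In that diagram, $\rho$ is the pullback of $g$ along $h$.
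\end{enumerate}
For $K\leq H$, the maps induced by $G/K\to G/H$ are written $\res{K}{H}$, $\tr{K}{H}$, and $\N{K}{H}$. Conjugation is written $c_g\colon T(G/H)\to T(G/H^g)$.

\begin{definition}[\cite{Nak12}]
An \emph{ideal} $\sr{I}$ of $T$ is a family of ring ideals $\sr{I}(X)\subseteq T(X)$ preserved by all restrictions, all transfers, and the norms along surjections. Membership can be checked orbit by orbit, so an ideal amounts to a family of ring ideals $\sr{I}(G/H)$ preserved by the maps $\res{K}{H}$, $\tr{K}{H}$, $\N{K}{H}$, and $c_g$.
\end{definition}

\begin{definition}[\cite{Nak12}]
The \emph{product} of two ideals is given by
\[
\sr{I}\sr{J}(X)=\{f_+(ab)\mid f\colon Y\to X,\ a\in\sr{I}(Y),\ b\in\sr{J}(Y)\}.
\]
An ideal $\sr{P}\neq T$ is \emph{prime} if $\sr{I}\sr{J}\subseteq\sr{P}$ forces $\sr{I}\subseteq\sr{P}$ or $\sr{J}\subseteq\sr{P}$. The primes form a space $\Spec(T)$ with closed sets $V(\sr{I})=\{\sr{P}\mid\sr{I}\subseteq\sr{P}\}$.
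\end{definition}

As for rings, primality extends from two factors to any finite number.

\begin{lemma}\label{lem:products}
Let $\sr{P}$ be a prime of $T$, and let $\sr{I}_1,\dots,\sr{I}_n$ be ideals, $n\geq1$, such that
\[
\sr{I}_1(G/H)\cdots\sr{I}_n(G/H)\subseteq\sr{P}(G/H)\qquad\text{for all }H\leq G.
\]
Then $\sr{I}_k\subseteq\sr{P}$ for some $k$.
\end{lemma}

\begin{proof}
For $1\leq k\leq n$, put
\[
\sr{J}_k(X)=\{f_+(a_1\cdots a_k)\mid f\colon Y\to X,\ a_i\in\sr{I}_i(Y)\}.
\]
This set is closed under sums, by taking disjoint unions of the sources $Y$, and under multiplication by $T(X)$, by (T1). The family $\sr{J}_k$ is preserved by transfers by functoriality, and by restrictions by (T2). If $g\colon X\to X'$ is surjective, then so is its pullback $\rho$ in (T3), and hence
\[
g_\bullet f_+(a_1\cdots a_k)=h_+\big(\rho_\bullet\lambda^*(a_1)\cdots\rho_\bullet\lambda^*(a_k)\big)\in\sr{J}_k(X').
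\]
Thus $\sr{J}_k$ is an ideal.

The hypothesis, applied to each orbit of $Y$, gives $\sr{J}_n\subseteq\sr{P}$. Let $k$ be least with $\sr{J}_k\subseteq\sr{P}$. If $k=1$, we are done because $\sr{J}_1=\sr{I}_1$. Otherwise (T1) gives $\sr{J}_{k-1}\sr{I}_k\subseteq\sr{J}_k\subseteq\sr{P}$, and primality gives $\sr{I}_k\subseteq\sr{P}$.
\end{proof}

\subsection{The Burnside Tambara functor and its marks.}
The \emph{Burnside ring} $A(H)$ is the Grothendieck ring of $H$-sets. It has a finite $\ZZ$-basis, consisting of the isomorphism classes of orbits $H/K$, and so it is Noetherian.

\begin{definition}
The \emph{Burnside Tambara functor} has $\burn_G(G/H)=A(H)$. Its restrictions and conjugations restrict and conjugate the group action. For $K\leq H$ and a $K$-set $X$,
\[
\tr{K}{H}(X)=H\times_KX,\qquad \N{K}{H}(X)=\mathrm{Map}_K(H,X).
\]
The norm is extended to all of $A(K)$ as a polynomial map in the coordinates of the orbit basis, and the other maps are extended linearly (see \cite{Tambara,Yoshida}).
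\end{definition}

For $I\leq H$, the \emph{mark} $\varphi^I\colon A(H)\to\ZZ$ is the ring map sending an $H$-set $X$ to $|X^I|$. Marks are unchanged by restriction, which is why we omit $H$ from the notation, and they satisfy $\varphi^{I^g}(c_gx)=\varphi^I(x)$. The formulas for transfers and norms are also classical (cf.\ \cite{Yoshida} and \cite[Lemma 3.2]{CG}).

\begin{lemma}\label{lem:marks}
For $I,K\leq H$ and $x\in A(K)$,
\[
\varphi^I(\tr{K}{H}x)=\sum_{\substack{hK\in H/K\\ I^h\leq K}}\varphi^{I^h}(x),
\qquad
\varphi^I(\N{K}{H}x)=\prod_{IhK\in I\backslash H/K}\varphi^{I^h\cap K}(x).
\]
In particular, $\varphi^H(\N{K}{H}x)=\varphi^K(x)$.
\end{lemma}

\begin{proof}
Both sides of each formula are polynomial in the coordinates of $x$, so it suffices to treat nonnegative coordinates, that is, a $K$-set $X$. Consider the projection $\pi\colon H\times_KX\to H/K$. The stabilizer of $hK$ in $I$ fixes exactly $|X^{I^h\cap K}|$ points of the fiber over $hK$. Summing over the cosets fixed by $I$ gives the first formula. For the second, identify $\mathrm{Map}_K(H,X)$ with the $H$-set of sections of $\pi$. An $I$-fixed section amounts to a choice, over one coset in each $I$-orbit, of a point fixed by the stabilizer of that coset.
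\end{proof}

\section{A Family of Prime Ideals}\label{sec:family}

We now recall the ideals of Calle and Ginnett, and show that containment in one of them is detected by a single mark on a single ring.

\begin{definition}[{\cite[Definition 3.1]{CG}}]\label{def:ideals}
For $C\leq G$ and $p$ prime or zero, set
\[
\fr{p}_{C,p}(G/H)=\{x\in A(H)\mid \varphi^I(x)\in(p)\text{ for all }I\leq H\text{ with }I\preccurlyeq_GC\}.
\]
\end{definition}

\begin{proposition}\label{prop:test}
The family $\fr{p}_{C,p}$ is an ideal of $\burn_G$. For every ideal $\sr{I}$ of $\burn_G$,
\[
\sr{I}\subseteq\fr{p}_{C,p}\iff\varphi^C\big(\sr{I}(G/C)\big)\subseteq(p).
\]
\end{proposition}

\begin{proof}
Each $\fr{p}_{C,p}(G/H)$ is a ring ideal because marks are ring maps. The condition $I\preccurlyeq_GC$ passes to conjugates and subgroups of $I$. Hence $\fr{p}_{C,p}$ is preserved by restrictions and conjugations and, by Lemma \ref{lem:marks}, by transfers and norms.

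The forward implication holds by definition. For the converse, let $x\in\sr{I}(G/H)$, and let $I\leq H$ satisfy $I^g\leq C$. The element $y=\N{I^g}{C}\,c_g\,\res{I}{H}(x)$ lies in $\sr{I}(G/C)$, and Lemma \ref{lem:marks} gives $\varphi^I(x)=\varphi^C(y)\in(p)$.
\end{proof}

\begin{theorem}\label{thm:prime}
Each $\fr{p}_{C,p}$ is prime.
\end{theorem}

\begin{proof}
It is proper because $\fr{p}_{C,p}(G/e)=(p)$. If $\sr{I}\sr{J}\subseteq\fr{p}_{C,p}$, then
\[
\varphi^C\big(\sr{I}(G/C)\big)\cdot\varphi^C\big(\sr{J}(G/C)\big)\subseteq(p).
\]
One of the two factors therefore lies in $(p)$, and Proposition \ref{prop:test} applies.
\end{proof}

To compare these primes, we use the congruence
\begin{equation}\label{eq:congruence}
\varphi^S\equiv\varphi^{O^q(S)}\pmod q.
\end{equation}
It is trivial for $q=0$. For $q$ prime, it holds because $S/O^q(S)$ is a $q$-group which acts on $X^{O^q(S)}$ with fixed set $X^S$, for any $S$-set $X$.

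\begin{theorem}\label{thm:containment}
Let $H,K\leq G$ and let $p,q$ be prime or zero. Then $\fr{p}_{H,p}\subseteq\fr{p}_{K,q}$ if and only if $(p)\subseteq(q)$ and $O^q(K)\preccurlyeq_GH$.
\end{theorem}

\begin{proof}
If the two conditions hold, then every $x\in\fr{p}_{H,p}(G/K)$ satisfies $\varphi^K(x)\equiv\varphi^{O^q(K)}(x)\equiv0\pmod q$. Proposition \ref{prop:test} gives the inclusion.

Conversely, assume the inclusion. At $G/e$ it says that $(p)\subseteq(q)$. At $G/K$ it shows that the prime ideal $\{x\in A(K)\mid\varphi^K(x)\in(q)\}$ contains the intersection of the ideals $\ker\varphi^I$, taken over $I\leq K$ with $I\preccurlyeq_GH$. It therefore contains $\ker\varphi^I$ for one such $I$. Applying this to the elements $x-\varphi^I(x)\cdot1$ shows that $\varphi^K\equiv\varphi^I\pmod q$ on $A(K)$.

Choose $S\leq K$ maximal subject to $O^q(S)=O^q(I)$. The index of $S$ in its normalizer $N_K(S)$ is not in $(q)$. Otherwise $q$ would be prime and $S$ would be normal of index $q$ in some $S'\leq K$, giving $O^q(S')=O^q(S)$. So by \eqref{eq:congruence},
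\[
\varphi^K(K/S)\equiv\varphi^I(K/S)\equiv\varphi^S(K/S)=|N_K(S):S|\not\equiv0\pmod q.
\]
Thus $K/S$ has a $K$-fixed point, which means $S=K$. We conclude that $O^q(K)=O^q(I)\leq I\preccurlyeq_GH$.
\end{proof}

\begin{corollary}\label{cor:abelian}
For subgroups $H,K$ of an Abelian group $G$ and primes $p,q$:
\begin{enumerate}
\item[(i)] $\fr{p}_{H,0}\subseteq\fr{p}_{K,0}$ exactly when $K\leq H$;
\item[(ii)] $\fr{p}_{H,0}\subsetneq\fr{p}_{H,p}$, while $\fr{p}_{H,p}\not\subseteq\fr{p}_{K,0}$;
\item[(iii)] $\fr{p}_{H,p}\subseteq\fr{p}_{K,q}$ exactly when $p=q$ and $O^p(K)\leq O^p(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:containment}, with $\preccurlyeq_G$ now meaning $\leq$. For (iii), note that $O^p(K)\leq H$ and $O^p(K)\leq O^p(H)$ both say that $H$ contains every element of $K$ of order prime to $p$.
\end{proof}

\section{Calculating the Spectrum for Any Finite Group}\label{sec:spectrum}

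It remains to show that there are no other primes. We first attach a member of our family to each prime of each Burnside ring.

\begin{lemma}\label{lem:level}
Let $H\leq G$ and let $\fr{q}$ be a prime ideal of the ring $A(H)$. There are $C\leq H$ and $p$, prime or zero, such that for every ideal $\sr{I}$ of $\burn_G$,
\[
\sr{I}(G/H)\subseteq\fr{q}\iff\sr{I}\subseteq\fr{p}_{C,p}.
\]
In particular, $\fr{p}_{C,p}(G/H)\subseteq\fr{q}$.
\end{lemma}

\begin{proof}
Let $(p)=\fr{q}\cap\ZZ$. Since $H/H=1\notin\fr{q}$, we may choose $C\leq H$ minimal with $H/C\notin\fr{q}$. For $y\in A(C)$, the coefficient of $C/C$ in $y$ is $\varphi^C(y)$, and every other orbit $C/D$ transfers to $H/D\in\fr{q}$. Hence $\tr{C}{H}(y)\equiv\varphi^C(y)\cdot H/C$ modulo $\fr{q}$. As $\fr{q}$ is prime,
\begin{equation}\label{eq:transfer}
\tr{C}{H}(y)\in\fr{q}\iff\varphi^C(y)\in(p).
\end{equation}

If $\sr{I}(G/H)\subseteq\fr{q}$, then every $y\in\sr{I}(G/C)$ transfers into $\fr{q}$. So $\sr{I}\subseteq\fr{p}_{C,p}$ by \eqref{eq:transfer} and Proposition \ref{prop:test}. Conversely, if $x\in\fr{p}_{C,p}(G/H)$, then (T1) and \eqref{eq:transfer} give $x\cdot H/C=\tr{C}{H}\res{C}{H}(x)\in\fr{q}$, and so $x\in\fr{q}$.
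\end{proof}

Recall that every ideal $\fr{a}$ of a Noetherian ring contains a finite product of primes, each of which contains $\fr{a}$. Factors may repeat, and the empty product is the unit ideal. Indeed, a maximal counterexample $\fr{a}$ would be proper and not prime. We could then pick $x,y\notin\fr{a}$ with $xy\in\fr{a}$, and multiplying the products for $\fr{a}+(x)$ and $\fr{a}+(y)$ would give one for $\fr{a}$.

\begin{theorem}\label{thm:spectrum}
Every prime ideal $\sr{P}$ of $\burn_G$ equals $\fr{p}_{C,p}$ for some $C\leq G$ and some $p$, prime or zero.
\end{theorem}

\begin{proof}
For each $H\leq G$, choose finitely many primes $\fr{q}_{H,j}\supseteq\sr{P}(G/H)$ of $A(H)$ with $\prod_j\fr{q}_{H,j}\subseteq\sr{P}(G/H)$. At least one prime is chosen, since $\sr{P}$ is proper. Lemma \ref{lem:level} attaches to $\fr{q}_{H,j}$ an ideal $\sr{Q}_{H,j}$ of the form $\fr{p}_{C,p}$ satisfying
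\[
\sr{P}\subseteq\sr{Q}_{H,j}\qquad\text{and}\qquad\sr{Q}_{H,j}(G/H)\subseteq\fr{q}_{H,j}.
\]
For any $L\leq G$, discarding the factors with $H\neq L$ gives
\[
\prod_{H,j}\sr{Q}_{H,j}(G/L)\subseteq\prod_j\sr{Q}_{L,j}(G/L)\subseteq\prod_j\fr{q}_{L,j}\subseteq\sr{P}(G/L).
\]
By Lemma \ref{lem:products}, some $\sr{Q}_{H,j}$ is contained in $\sr{P}$, and therefore equals $\sr{P}$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
The same construction applies to any proper ideal $\sr{I}$ in place of $\sr{P}$, and Lemma \ref{lem:products} then gives $V(\sr{I})=\bigcup_{H,j}V(\sr{Q}_{H,j})$. The closed subsets of $\Spec(\burn_G)$ are thus the finite unions of the sets $V(\fr{p}_{C,p})$, which Theorem \ref{thm:containment} describes. This recovers the fact, noted in \cite{CCMQSV}, that the containments determine the topology.
\end{remark}

\section{Directions for Further Work}\label{sec:further}

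Part of the argument applies to any Tambara functor $T$ whose rings $T(G/H)$ are Noetherian. Given a prime $\fr{q}$ of $T(G/H)$, let $\widehat{\fr{q}}$ be the sum of all ideals $\sr{I}$ with $\sr{I}(G/H)\subseteq\fr{q}$. A levelwise sum of Tambara ideals is again a Tambara ideal \cite[Proposition 3.13]{Nak12}, so $\sr{I}\subseteq\widehat{\fr{q}}$ if and only if $\sr{I}(G/H)\subseteq\fr{q}$. With this equivalence, the proofs of Theorems \ref{thm:prime} and \ref{thm:spectrum} show that the primes of $T$ are exactly the ideals $\widehat{\fr{q}}$. What remains in a given example is to describe these ideals and decide when one contains another. It would be interesting to carry this out for the Tambara functor of complex representation rings, where character values should take the place of marks.

\end{document}
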